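\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\ECh}{\widehat{\operatorname{Ch}}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hull inequalities in type $D$]{Hull inequalities in type $D$ from equivariant Schubert classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 20F55, 06A07; Secondary: 14M15, 05E14}
\keywords{Coxeter groups, convex hull, signed posets, Schubert classes, promotion}

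\begin{abstract}
Gaetz and Gao conjectured that convex hulls in a Coxeter group satisfy
$|\Conv(u,v,w)| \le |\Conv(u,v)|\cdot|\Conv(v,w)|$, and they proved this in types $A$ and $B$.
We study the remaining classical family, the groups $D_n$. We prove that the inequality holds for all triples up to a factor of $2$, independently of $n$. We also prove the inequality exactly as conjectured for every triple which avoids an explicit configuration of six indices. The first result follows from a rank calculation for products of Weyl group translates of equivariant Schubert classes. The second combines this calculation with a type $D$ form of promotion. We do not obtain the full conjecture for $D_n$ when $n \ge 6$. An Appendix works out both methods for $n=3$.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
The enumeration of linear extensions of posets is closely tied to convexity in Coxeter groups. The linear extensions of a poset with $n$ elements form a convex subset of the symmetric group $S_n$, and the posets of dimension at most two correspond to weak order intervals; see \cite{BW,GG2}. A basic result of the subject is Sidorenko's inequality \cite{Si}: a two-dimensional poset $P$ and its complement $\overline{P}$ satisfy $e(P)e(\overline{P}) \ge n!$, where $e$ counts linear extensions. It has proofs by network flows \cite{Si}, by convex geometry \cite{BBS}, by generalized quotients \cite{GG1}, and by promotion \cite{CPP,GG2}.

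Gaetz and Gao \cite{GG2} interpreted it as a triangle inequality. For a subset $X$ of a Coxeter group $W$, let $\Conv(X)$ be its convex hull in the Cayley graph. They say that $W$ has the {\em strong hull property} if
\begin{equation}\label{E:hull}
|\Conv(u,v,w)| \le |\Conv(u,v)| \cdot |\Conv(v,w)| \quad \textrm{for all } u,v,w \in W ,
\end{equation}
and they conjectured that this always holds. It implies that $\log|\Conv(u,v)|$ is a metric on $W$. Sidorenko's inequality is the case where $W=S_n$ and $u,w$ are antipodal.

The conjecture is proved in \cite{GG2} for types $A$ and $B$ and for right-angled groups, and it is checked there by computer in types $G_2$, $H_3$, $D_4$ and $F_4$. Liu \cite{Li} treated the irreducible affine groups of rank three. For antipodal $u,w$ in any finite Coxeter group, \eqref{E:hull} follows from a recent surjectivity theorem of Gaetz and Gao \cite[Thm.~1.3]{GG3}. We know of no earlier result on arbitrary triples in $D_n$ for $n \ge 5$.

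In this paper we address that case. Convex subsets of $D_n$ are described by signed posets, as in type $B$, but two things change. An element of $D_n$ corresponds to two linear extensions, so one must gain a factor of $2$ over the type $B$ inequality. Furthermore, a relation $m>-m$ may be forced on both $\Conv(u,v)$ and $\Conv(v,w)$ without being forced on $\Conv(u,v,w)$, since it does not come from a root. We deal with the first point using the left Weyl group action on equivariant cohomology, and with the second using promotion. Table~\ref{table:dict} lists the objects that correspond to each other in the first method.

\begin{table}[h!]
\centering
\begin{tabular}{||c|c||}
\hline
{\bf Convexity} & {\bf Equivariant cohomology}\\ \hline\hline
the interval $\Conv(\id,u)$ & a space containing all translates of $\xi^u$\\ \hline
$|\Conv(u,\id)|\cdot|\Conv(\id,w)|$ & a bound for the rank of products of translates\\ \hline
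relations common to both intervals & triangularity of localizations\\ \hline
\end{tabular}
\smallskip
\caption{Convex hulls and Schubert classes.}\label{table:dict}
\end{table}

\subsection{Statement of results}
We realize $D_n$, for $n\ge2$, as the group of bijections $x$ of $\{\pm1,\ldots,\pm n\}$ such that $x(-a)=-x(a)$ and an even number of $x(1),\ldots,x(n)$ are negative. Since the Cayley graph is vertex transitive, we may take $v=\id$ in \eqref{E:hull}. For $m,j \in [n]=\{1,\ldots,n\}$, we say that $m$ {\bf dominates} $j$ {\bf for} $u$ if
\[ m>j \quad \textrm{and} \quad u(m)>|u(j)| . \]
Let $\Conv^+(u,\id,w)$ consist of those $x \in \Conv(u,\id,w)$ such that $x(m)>0$ whenever $m$ dominates some index for $u$ and also some index for $w$. Our first result applies to every triple.

\begin{thm}\label{thm:main1} Let $n \ge 2$ and $u,v,w \in D_n$. The following hold:

(a) $|\Conv^+(u,\id,w)| \le |\Conv(u,\id)|\cdot|\Conv(\id,w)|$.

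(b) $|\Conv(u,v,w)| \le 2\,|\Conv(u,v)|\cdot|\Conv(v,w)|$.
\end{thm}

Part (a) is sharp, since it is an equality for $u=\id$. By part (b), the function equal to $\log(2|\Conv(u,v)|)$ for $u \ne v$, and to $0$ for $u=v$, is an invariant metric on $D_n$.

Our second result removes the factor $2$ unless the triple contains a specific configuration.

\begin{defn}\label{def:obs} An {\bf obstruction} for the pair $(u,w)$ consists of six indices $i,k,k',m,a,b \in [n]$ such that:
\begin{enumerate}
\item[(O1)] $i<k<m$, $\;i<k'<m$, $\;a<m$ and $b<m$;
\item[(O2)] $|u(a)|<u(m)<|u(i)|<\min\{u(k),-u(k')\}$ and $u(m)<|u(b)|$;
\item[(O3)] $|w(b)|<w(m)<|w(i)|<\min\{w(k'),-w(k)\}$ and $w(m)<|w(a)|$.
\end{enumerate}
\end{defn}
These inequalities force the six indices to be distinct.

\begin{thm}\label{thm:main2} Let $u,w \in D_n$. If the pair $(u,w)$ has no obstruction, then
\[ |\Conv(u,\id,w)| \le |\Conv(u,\id)|\cdot|\Conv(\id,w)| . \]
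\end{thm}

We record some immediate consequences.

\begin{cor}\label{cor:cases}
(a) The group $D_5$ has the strong hull property.

(b) If no six indices satisfy (O1) and (O2), then \eqref{E:hull} holds for $(u,\id,w)$ and every $w\in D_n$. In particular, this is so for every $u$ in the subgroup $S_n \subset D_n$.

(c) If there is no $m\in[n]$ with $u(m)\ge2$ and $w(m)\ge2$, then \eqref{E:hull} holds for $(u,\id,w)$.
\end{cor}

Part (c) includes the antipodal case, known from \cite{GG3}. Obstructions exist for every $n\ge6$, so these results fall short of the strong hull property for those groups.

The proof of Theorem~\ref{thm:main1} exploits the fact that all left translates of the Schubert class $\xi^u$ lie in a vector space of dimension $|\Conv(\id,u)|$. We multiply a translate of $\xi^u$ by a translate of $\xi^w$, and we show that many such products are linearly independent. The multiplicativity of rank is used much as in Haemers' bound for the Shannon capacity \cite{Ha}. This is done in \S\ref{sec:schubert}.

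The proof of Theorem~\ref{thm:main2} follows the inductive scheme of \cite{GG2} and \cite{CPP}, which is based on promotion chains; see also \cite{EHS,Si}. In \S\ref{sec:promotion} we enlarge these chains so that they count convex sets of type $D$. In \S\ref{sec:induction} we determine where the induction can break down, and we compare this with the case left open by Theorem~\ref{thm:main1}. Finally, Appendix~\ref{sec:app} contains examples.

\section{Preliminaries}

\subsection{Notation and conventions}\label{sec:notation}
Let $\ve_1,\ldots,\ve_n$ be the standard basis of $\R^n$, and set $\ve_{-a}=-\ve_a$. The roots of $W=D_n$ are the vectors $\ve_a-\ve_b$ with $a,b\in\pm[n]$ and $a\ne\pm b$. Such a root is positive if $a>b$. Thus the simple roots are $\ve_1+\ve_2$ and $\ve_{j+1}-\ve_j$ for $1\le j<n$. The group acts by $x\ve_a=\ve_{x(a)}$, and we write $x=[x(1),\ldots,x(n)]$. A signed permutation of $\pm[n]$ is {\bf even} if it belongs to $D_n$, and {\bf odd} otherwise. The Bruhat order is denoted by $\le$. We refer to \cite{BB} for generalities.

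We use the Cayley graph with edges $\{x,sx\}$, where $s$ is a simple reflection. Inversion identifies it with the graph used in \cite{GG2}. Let $N(x)$ be the set of positive roots made negative by $x$. By Tits' description of convex sets, in the form given in \cite{BW} and \cite[\S2]{GG2}, a nonempty $X\subset W$ has convex hull
\begin{equation}\label{E:tits}
\Conv(X)=\Bigl\{z\in W:\ \bigcap_{x\in X}N(x)\subset N(z)\subset\bigcup_{x\in X}N(x)\Bigr\}.
\end{equation}

\subsection{Signed posets}
The following notion is due to Reiner \cite{Re}. Let $I$ be a finite nonempty set of positive integers; we call the elements of $\pm I$ {\bf letters}. A {\bf signed poset} $P$ on $I$ is a strict partial order $>_P$ on $\pm I$ such that:
\begin{enumerate}
\item[(S1)] $a>_Pb$ implies $-b>_P-a$;
\item[(S2)] $a>_P-a$ and $b>_P-b$ imply $a>_P-b$.
\end{enumerate}
Intersections and restrictions of signed posets are signed posets. For a letter $a$, we denote by $P\setminus a$ the restriction to $I\setminus\{|a|\}$.

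A {\bf word} on $I$ is a total order on $\pm I$ satisfying (S1); then (S2) is automatic. We list its letters from top to bottom, in positions $1,\ldots,2|I|$. The letters $a$ and $-a$ occupy mirror positions. Let $\cL(P)$ be the set of words extending $P$, and set $e(P)=|\cL(P)|$.

A relation $a>_Pb$ is {\bf short} if $b=-a$, and {\bf long} otherwise. Let $P^\circ$ be obtained from $P$ by deleting each short relation $k>_P-k$ for which there is no letter $c$ with $k>_Pc>_P-k$. Then $P^\circ$ is a signed poset, and it is the transitive closure of the long relations of $P$. Therefore $\cL(P^\circ)$ is the set of words which satisfy all long relations of $P$.

Let $v\in\cL(P)$. A letter $k$ is {\bf loose} in $v$ if $k>_P-k$, and no letter lying strictly between $k$ and $-k$ in $v$ is comparable to $k$ in $P$. By (S1), none of those letters is comparable to $-k$ either.

\begin{lemma}\label{lemma:flip} For any signed poset $P$,
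\[ e(P^\circ)=e(P)+\#\{v\in\cL(P): v \textrm{ has a loose letter}\} . \]
In particular, $e(P^\circ)\le2e(P)$.
\end{lemma}
\begin{proof}
A word $v\in\cL(P)$ has at most one loose letter. Indeed, suppose that $k>_P-k$ and $k'>_P-k'$, with $k$ above $k'$ in $v$. Then $-k'$ lies between $k$ and $-k$, and $k>_P-k'$ by (S2), so $k$ is not loose. If $k$ is loose in $v$, then exchanging $k$ and $-k$ gives a word which violates $k>_P-k$ and no other relation of $P$. This defines an injection from the words with a loose letter to $\cL(P^\circ)\setminus\cL(P)$.

Conversely, let $z\in\cL(P^\circ)$ violate $k>_P-k$. It violates no other short relation $k'>_P-k'$, for it would then violate the long relation $k>_P-k'$. Let $c$ lie strictly between $-k$ and $k$ in $z$. We cannot have $k>_Pc$, since $c$ is above $k$. We cannot have $c>_Pk$, since then $c>_P-k$, while $c$ is below $-k$. So exchanging $k$ and $-k$ in $z$ gives a word in $\cL(P)$ in which $k$ is loose.
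\end{proof}

\subsection{Convex hulls as sets of words}\label{sec:hulls}
We identify a signed permutation $x$ with the word on $[n]$ in which $a$ is above $b$ when $x(a)>x(b)$. For $X\subset D_n$, let $P_X$ be the intersection of the words in $X$. Then \eqref{E:tits} says that $\Conv(X)$ is the set of even words in $\cL(P_X^\circ)$. Exchanging the two middle letters of a word changes its parity, and it preserves all its long relations. It follows that
\begin{equation}\label{E:half} e(P_X^\circ)=2\,|\Conv(X)| . \end{equation}

From now on we fix $u,w\in D_n$. For a nonempty $I\subset[n]$, restrict the relevant posets to $\pm I$ and define
\[ P_I=(P_{\{\id,u\}}|_I)^\circ , \qquad Q_I=(P_{\{\id,w\}}|_I)^\circ , \qquad R_I=(P_I\cap Q_I)^\circ . \]
Explicitly, $P_I$ has the following relations:
\begin{itemize}
\item for $a\ne\pm b$, we have $a>b$ in $P_I$ if and only if $a>b$ as integers and $u(a)>u(b)$;
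\item we have $m>-m$ in $P_I$ if and only if $m$ is positive and dominates some $j\in I$ for $u$.
\end{itemize}
Note that $m$ dominates $j$ for $u$ precisely when $m$ is greater than both $j$ and $-j$ in $P_I$. The same description holds for $Q_I$, with $w$ in place of $u$. The long relations of $R_I$ are those common to $P_I$ and $Q_I$. By \eqref{E:half}, the inequality \eqref{E:hull} for the triple $(u,\id,w)$ is the case $I=[n]$ of
\begin{equation}\label{E:target} 2\,e(R_I)\le e(P_I)\,e(Q_I) . \end{equation}

\section{Products of translated Schubert classes}\label{sec:schubert}
The goal of this section is to prove \eqref{E:target} with $P_I\cap Q_I$ in place of $R_I$, and to deduce Theorem~\ref{thm:main1}.

\subsection{The left Weyl group action}
Let $\F=\Q(\ve_1,\ldots,\ve_n)$, with its natural action of $W$. Localization at the torus fixed points embeds the equivariant cohomology of the flag variety of $\mathrm{SO}_{2n}(\mathbb{C})$ into the ring of functions $W\to\F$. Denote by $\xi^x$ the function given by the Schubert class of codimension $\ell(x)$ indexed by $x$. The left action of $g\in W$ on functions is
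\[ (g.f)(z)=g\bigl(f(g^{-1}z)\bigr) . \]
It is additive and multiplicative, and it twists the scalars by $g$. We need two standard facts. The first is
\begin{equation}\label{E:support} \xi^x(z)\ne0 \quad\Longleftrightarrow\quad x\le z ; \end{equation}
see \cite{KK,Bi}. The second is that, for a simple reflection $s$ with simple root $\alpha$,
\begin{equation}\label{E:left}
s.\xi^x=\begin{cases}\xi^x-\alpha\,\xi^{sx}& sx<x ;\\ \xi^x&\textrm{otherwise} ;\end{cases}
\end{equation}
see \cite{Kn,MNS}.

\begin{lemma}\label{lemma:module} All translates $g.\xi^u$, for $g\in W$, belong to the $\F$-vector space $M_u$ spanned by the functions $\xi^x$ with $x\in\Conv(\id,u)$.
\end{lemma}
\begin{proof} By \eqref{E:tits}, $x\in\Conv(\id,u)$ if and only if $N(x)\subset N(u)$. If $sx<x$ then $N(sx)\subset N(x)$. So \eqref{E:left} shows that $M_u$ is stable under every simple reflection.
\end{proof}

For $x\in W$, define
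\[ F_x=\bigl((xu^{-1}).\xi^u\bigr)\cdot\bigl((xw^{-1}).\xi^w\bigr) . \]
By Lemma~\ref{lemma:module}, each $F_x$ lies in the image of $M_u\otimes_\F M_w$ under multiplication. Therefore
\begin{equation}\label{E:rank}
\dim_\F\operatorname{span}\{F_x:x\in W\}\le|\Conv(u,\id)|\cdot|\Conv(\id,w)| .
\end{equation}
On the other hand, \eqref{E:support} gives, for any $t\in W$,
\begin{equation}\label{E:Fsupport} F_x(xt)\ne0\quad\Longleftrightarrow\quad u\le ut \ \textrm{ and }\ w\le wt . \end{equation}

\subsection{The support of a translate}
Next we translate the condition $u\le ut$ into a relation in the signed poset $P=P_{[n]}$.

\begin{lemma}\label{lemma:first} Let $t\in D_n$ satisfy $t\ne\id$ and $u\le ut$. Let $m$ be the largest element of $[n]$ with $t(m)\ne m$. Then $m>_Pt(m)$.
\end{lemma}
\begin{proof}
Since $t$ is even, $m\ge2$. The element $t$ belongs to the standard parabolic subgroup $D_m$, and $t(m)<m$. Write $u=u'\bar u$, where $\bar u\in D_m$ and $u'$ has minimal length in $uD_m$. We use two properties of this factorization.

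First, $u'$ sends the positive roots of $D_m$ to positive roots. Hence, for $a,b\in\pm[m]$ with $a\ne\pm b$, we have $u(a)>u(b)$ if and only if $\bar u(a)>\bar u(b)$.

Second, $\bar u\le\bar ut$. Indeed, both products in $u'\bar u\le u'(\bar ut)$ are length additive, so the lifting property allows us to cancel the letters of a reduced word for $u'$ one at a time.

The weight $\ve_m$ is dominant for $D_m$. Thus $\bar u\le\bar ut$ implies that the nonzero vector $\ve_{\bar u(m)}-\ve_{\bar u(t(m))}$ is a nonnegative combination of positive roots of $D_m$. Its scalar product with $\rho=\sum_{j\le m}(j-1)\ve_j$ is therefore positive. The function $p\mapsto\langle\rho,\ve_p\rangle$ is weakly increasing on $\pm[m]$, and it vanishes at $p=\pm1$.

If $t(m)\ne-m$, we obtain $\bar u(m)>\bar u(t(m))$. Then $u(m)>u(t(m))$, which proves the claim. If $t(m)=-m$, we obtain $\bar u(m)\ge2$. Let $j\in[m]$ be the index with $|\bar u(j)|=1$. Then $j<m$ and $\bar u(m)>\bar u(\pm j)$, so $m$ dominates $j$ for $u$. Hence $m>_P-m$.
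\end{proof}

\subsection{Triangularity}
\begin{prop}\label{prop:kernel} Let $P=P_{[n]}$ and $Q=Q_{[n]}$. The number of even words in $\cL(P\cap Q)$, and the number of odd words in $\cL(P\cap Q)$, are each at most $|\Conv(u,\id)|\cdot|\Conv(\id,w)|$.
\end{prop}
\begin{proof}
Let $E$ be one of these two sets of words. For $x\in E$ set $\hat x=x$ in the even case. In the odd case set $\hat x=\sigma x$, where $\sigma=[-1,2,\ldots,n]$. In both cases $\hat x\in D_n$, and $\hat x^{-1}\hat z=x^{-1}z$ for $x,z\in E$. Consider the square matrix $\bigl(F_{\hat x}(\hat z)\bigr)_{x,z\in E}$. By \eqref{E:Fsupport}, its diagonal entries are nonzero.

Suppose that $F_{\hat x}(\hat z)\ne0$ for some $z\ne x$. Set $t=x^{-1}z$, and let $m$ be the largest index moved by $t$. By \eqref{E:Fsupport}, we may apply Lemma~\ref{lemma:first} to both $u$ and $w$. It gives $m>t(m)$ in $P\cap Q$. Since $x$ extends $P\cap Q$,
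\[ z(m)=x(t(m))<x(m), \qquad\textrm{while } z(j)=x(j)\textrm{ for } m<j\le n . \]
So the matrix is triangular when $E$ is ordered lexicographically by the sequences $(x(n),x(n-1),\ldots,x(1))$. It follows that the functions $F_{\hat x}$, for $x\in E$, are linearly independent. The claim now follows from \eqref{E:rank}.
\end{proof}

\begin{cor}\label{cor:kernel} For every nonempty $I\subset[n]$,
\[ 2\,e(P_I\cap Q_I)\le e(P_I)\,e(Q_I) . \]
\end{cor}
\begin{proof}
If $|I|=1$, both sides equal $4$. For $I=[n]$, add the two bounds from Proposition~\ref{prop:kernel} and use \eqref{E:half}. In general, relabel $I$ as $\{1,\ldots,|I|\}$ in increasing order. The words $u$ and $w$ restrict to words on $I$, and we make these even by exchanging their middle letters if necessary. This does not change $P_I$ or $Q_I$, so the previous case applies in $D_{|I|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
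Take $I=[n]$. By the description in \S\ref{sec:hulls}, $\Conv^+(u,\id,w)$ is the set of even words in $\cL(P_I\cap Q_I)$. Thus (a) is part of Proposition~\ref{prop:kernel}. For (b) we may assume that $v=\id$. Lemma~\ref{lemma:flip} and Corollary~\ref{cor:kernel} give
\[ e(R_I)\le2\,e(P_I\cap Q_I)\le e(P_I)\,e(Q_I) . \]
By \eqref{E:half}, this is the asserted inequality.
\end{proof}

\begin{remark} One may also regard $u,v,w$ as elements of $B_n$ and apply the type $B$ theorem of \cite{GG2}. Together with Lemma~\ref{lemma:flip}, this yields Theorem~\ref{thm:main1}(b) with the constant $4$ instead of $2$.
\end{remark}

\section{Promotion in type $D$}\label{sec:promotion}
In this section $P$ is a signed poset on a set $I$ with $r=|I|\ge2$. Our goal is Proposition~\ref{prop:chains}, which expresses the numbers $e((P\setminus a)^\circ)$ in terms of chains of $P$.

\subsection{Trajectories}
We start with the promotion chains of \cite[\S4]{GG2}, described in the form that we need. For a word $v$ and $1\le p<2r$, the {\bf exchange at $p$} swaps the letters in positions $p$ and $p+1$, and it also swaps their negatives. (For $p=r$ this is a single swap.) Define an involution $\tau_p$ of $\cL(P)$ as follows. It fixes $v$ if the letters in positions $p$ and $p+1$ are comparable in $P$, and otherwise it performs the exchange at $p$.

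A {\bf trajectory} is a sequence $\gamma=(v_1,\ldots,v_{2r})$ in $\cL(P)$ with $v_{p+1}=\tau_p(v_p)$. There are $e(P)$ trajectories. For each $v\in\cL(P)$ and each $p$, exactly one trajectory has $v_p=v$. The {\bf marked letter} at time $p$ is the letter $a_p$ in position $p$ of $v_p$. If $\tau_p$ moves $v_p$ then $a_{p+1}=a_p$, and otherwise $a_p>_Pa_{p+1}$. So the marked letters form a chain in $P$, denoted by $\Ch(\gamma)$.

A letter $a\in\Ch(\gamma)$ is marked during an interval of times. The word obtained from $v_p$ by deleting $\pm a$ is constant during this interval. We denote it by $\gamma\setminus a\in\cL(P\setminus a)$.

\begin{lemma}\label{lemma:segments} Let $a$ be a letter.

(a) The map $\gamma\mapsto\gamma\setminus a$ is a bijection from $\{\gamma:a\in\Ch(\gamma)\}$ to $\cL(P\setminus a)$.

(b) Assume that $a\in\Ch(\gamma)$ and that $a,-a$ are incomparable. If some letter is greater than $a$ in $P$, then the lowest such letter in $\gamma\setminus a$ immediately precedes $a$ in $\Ch(\gamma)$. If some letter is smaller than $a$ in $P$, then the highest such letter in $\gamma\setminus a$ immediately follows $a$ in $\Ch(\gamma)$.
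\end{lemma}
\begin{proof}
Fix $\bar v\in\cL(P\setminus a)$. Let $\bar v[p]$ be the word obtained by inserting $a$ in position $p$ and $-a$ in the mirror position. Then $\bar v[p+1]$ is the exchange of $\bar v[p]$ at $p$. Set $J=\{p:\bar v[p]\in\cL(P)\}$. By (S1), membership in $J$ depends only on the relations involving $a$. Each of them holds for an initial or a final interval of values of $p$. Hence $J$ is an interval.

We check that $J\ne\emptyset$. By transitivity, every letter of $\bar v$ greater than $a$ is above every letter of $\bar v$ smaller than $a$. If $-a\not>_Pa$, insert $a$ directly below the lowest letter $b$ of $\bar v$ with $b>_Pa$, or at the top if there is none. In the case $a>_P-a$ we have $b>_P-b$, so $a$ is placed in the upper half, as required. If $-a>_Pa$, apply the same argument to $-a$.

If $p,p+1\in J$, then $\tau_p(\bar v[p])=\bar v[p+1]$. So there is exactly one trajectory with $v_p=\bar v[p]$ for some $p\in J$, and it has this property for all $p\in J$. This proves (a).

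For (b), let $p$ be the first time at which $a$ is marked. If some letter is greater than $a$, then $p>1$. In this case $v_{p-1}=v_p$, and $a_{p-1}$ is greater than $a$ in $P$ and lies directly above $a$ in $v_p$. Since $a_{p-1}\ne-a$, it is the lowest letter of $\gamma\setminus a$ greater than $a$. The other assertion follows in the same way, by considering the last time at which $a$ is marked.
\end{proof}

\subsection{Extended chains}
Assume from now on that $P=P^\circ$. Deleting a letter may destroy this property, and then $e((P\setminus a)^\circ)$ can exceed the number of trajectories which mark $a$. To account for the difference, define the {\bf extended chain}
\[ \ECh(\gamma)=\Ch(\gamma)\cup\{-a:\ a\in\Ch(\gamma)\textrm{ and }\gamma\setminus a\textrm{ has a loose letter}\} . \]
Here looseness refers to the signed poset $P\setminus a$.

\begin{lemma}\label{lemma:loose} Let $a\in\Ch(\gamma)$, and let $k$ be loose in $\gamma\setminus a$. The following hold:

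(a) A letter $c$ satisfies $k>_Pc>_P-k$ if and only if $c=\pm a$.

(b) The letters $a$ and $-a$ are incomparable. In particular, $-a\notin\Ch(\gamma)$.

(c) Every $c\in\Ch(\gamma)$ other than $a$ satisfies $c\ge_Pk$ or $c\le_P-k$.
\end{lemma}
\begin{proof}
Since $P=P^\circ$ and $k>_P-k$, some letter $c$ satisfies $k>_Pc>_P-k$. By (S1), so does $-c$. If $c\ne\pm a$, then $c$ lies between $k$ and $-k$ in $\gamma\setminus a$, contrary to looseness. This proves (a). If $a$ and $-a$ were comparable, there would be a letter strictly between them in $P$, contradicting (a). This proves (b).

Let $b>_Pa$. Then $b>_P-k$, so $b$ is above $-k$ in $\gamma\setminus a$. By looseness it is not strictly between $k$ and $-k$. Thus $k$ is the lowest letter of $\gamma\setminus a$ greater than $a$. Similarly, $-k$ is the highest letter smaller than $a$. By Lemma~\ref{lemma:segments}(b), the letters $k,a,-k$ are consecutive in $\Ch(\gamma)$, which gives (c).
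\end{proof}

\begin{prop}\label{prop:chains} Let $P=P^\circ$.

(a) For each letter $a$, exactly $e((P\setminus a)^\circ)$ trajectories $\gamma$ satisfy $a\in\ECh(\gamma)$.

(b) Any two letters $a,b\in\ECh(\gamma)$ with $a\ne\pm b$ are comparable in $P$.

(c) Suppose that $a,-a\in\ECh(\gamma)$ are incomparable. Then there is a letter $k$ such that $\{c:k>_Pc>_P-k\}=\{a,-a\}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lemma:segments}(a), there are $e(P\setminus a)$ trajectories with $a\in\Ch(\gamma)$. Apply the same lemma to $-a$. It shows that the trajectories for which $a$ is added to the chain correspond to the words in $\cL(P\setminus a)$ with a loose letter. The two families are disjoint by Lemma~\ref{lemma:loose}(b). Now (a) follows from Lemma~\ref{lemma:flip}.

If $\ECh(\gamma)=\Ch(\gamma)$, then (b) and (c) are clear. Otherwise, choose $c\in\Ch(\gamma)$ and a letter $k$ loose in $\gamma\setminus c$. By Lemma~\ref{lemma:loose}(c), every other letter of $\Ch(\gamma)$ is comparable to its own negative. By Lemma~\ref{lemma:loose}(b), the only added letter is therefore $-c$. Parts (a) and (c) of that lemma show that $\{c,-c\}$ is the only incomparable pair in $\ECh(\gamma)$, and that $k$ has the property required in (c).
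\end{proof}

\section{The induction; proof of Theorem~\ref{thm:main2}}\label{sec:induction}
We return to the signed posets $P_I,Q_I,R_I$ attached to $u$ and $w$. Since each of them is generated by its long relations,
\begin{equation}\label{E:restrict} (P_I\setminus a)^\circ=P_{I\setminus\{|a|\}} , \end{equation}
and similarly for $Q_I$ and $R_I$. We say that $i\in I$ is {\bf isolated} if it is comparable to no other letter in $R_I$. The next result describes the only way in which an induction on $I$ can fail.

\begin{prop}\label{prop:step} Let $|I|\ge2$. Assume that \eqref{E:target} holds for all the sets $I\setminus\{j\}$, $j\in I$, and that it fails for $I$. Then there exist $i,k,k'\in I$ such that:
\begin{enumerate}
\item $i$ is isolated;
\item $k$ dominates $i$ for $u$, and it dominates no other element of $I$ for $u$;
\item $k'$ dominates $i$ for $w$, and it dominates no other element of $I$ for $w$.
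\end{enumerate}
\end{prop}
\begin{proof}
Let $V$ be the set of maximal letters of $R_I$. The top letter $a$ of a word in $\cL(R_I)$ belongs to $V$, and the word is determined by $a$ together with an element of $\cL(R_{I\setminus\{|a|\}})$. Using the hypothesis, then \eqref{E:restrict} and Proposition~\ref{prop:chains}(a), we obtain
\[ \begin{split} 2\,e(R_I)&\le\sum_{a\in V}2\,e(R_{I\setminus\{|a|\}})
\le\sum_{a\in V}e(P_{I\setminus\{|a|\}})\,e(Q_{I\setminus\{|a|\}})\\
&=\sum_{\gamma,\gamma'}\bigl|V\cap\ECh(\gamma)\cap\ECh(\gamma')\bigr| . \end{split} \]
Here $\gamma$ and $\gamma'$ range over the trajectories of $P_I$ and of $Q_I$. The last sum has $e(P_I)e(Q_I)$ terms. Since \eqref{E:target} fails, one of these intersections contains two distinct letters $a,b$.

Suppose that $a\ne-b$. By Proposition~\ref{prop:chains}(b), the two letters are comparable in $P_I$ and in $Q_I$. Both posets are contained in the usual order of the integers, so $a$ and $b$ are comparable in $R_I$. This is impossible, as both are maximal. Hence $\{a,b\}=\{i,-i\}$ for some $i\in I$. Since $i$ and $-i$ are both maximal in $R_I$, the letter $i$ is also minimal, and (1) holds.

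We claim that $i$ and $-i$ are incomparable in $Q_I$. If not, then $i$ dominates some $j\in I$ for $w$. Since $i$ is isolated, it is greater than neither $j$ nor $-j$ in $P_I$. This means that $u(i)<-|u(j)|$. In particular, $i$ and $-i$ are incomparable in $P_I$. By Proposition~\ref{prop:chains}(c), there is an index $k$ which dominates $i$, and no other element of $I$, for $u$. However, $k>i>j$ and $u(k)>|u(i)|>|u(j)|$, so $k$ dominates $j$ for $u$. This contradiction proves the claim.

By symmetry, $i$ and $-i$ are incomparable in $P_I$ as well. Applying Proposition~\ref{prop:chains}(c) to $\gamma$ and to $\gamma'$ gives (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Suppose that \eqref{E:target} fails for $[n]$. Choose a minimal nonempty $I\subset[n]$ for which it fails. Then $|I|\ge2$, since \eqref{E:target} is an equality for singletons. Let $i,k,k'$ be given by Proposition~\ref{prop:step}.

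By Corollary~\ref{cor:kernel}, we have $R_I\ne P_I\cap Q_I$. So some short relation $m>-m$ holds in $P_I$ and in $Q_I$, but not in $R_I$. Thus $m$ dominates some $a\in I$ for $u$ and some $b\in I$ for $w$, and it dominates no element of $I$ for both. Consequently $a<m$, $b<m$, and
\begin{equation}\label{E:ab} |u(a)|<u(m)<|u(b)| , \qquad |w(b)|<w(m)<|w(a)| . \end{equation}

Since $i$ is isolated, an index $j\in I$ which dominates $i$ for $u$ is greater than neither $i$ nor $-i$ in $Q_I$. In other words,
\begin{equation}\label{E:opp} j\textrm{ dominates }i\textrm{ for }u\quad\Longrightarrow\quad w(j)<-|w(i)| , \end{equation}
and the same holds with $u$ and $w$ interchanged. Applied to $k$ and $k'$, this gives
\begin{equation}\label{E:kk} |u(i)|<\min\{u(k),-u(k')\} , \qquad |w(i)|<\min\{w(k'),-w(k)\} . \end{equation}

It remains to locate $m$. If $m=i$, then $k$ dominates $a$ for $u$, contrary to Proposition~\ref{prop:step}(2). Suppose that $m<i$. Since $i>-m$ is not a relation of $R_I$, we have $u(i)<-u(m)$ or $w(i)<-w(m)$. In the first case $k$ dominates $m$ for $u$, and in the second $k'$ dominates $m$ for $w$. Both are excluded, so $m>i$.

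Now $u(m)$ and $w(m)$ are positive. By \eqref{E:opp} and its symmetric version, $m$ dominates $i$ neither for $u$ nor for $w$. Therefore
\begin{equation}\label{E:mi} u(m)<|u(i)| , \qquad w(m)<|w(i)| . \end{equation}
By \eqref{E:kk} and \eqref{E:mi} we have $0<u(m)<u(k)$. Since $k$ does not dominate $m$ for $u$, it follows that $k<m$. In the same way, $k'<m$. This proves (O1), while \eqref{E:ab}, \eqref{E:kk} and \eqref{E:mi} give (O2) and (O3). Thus $(u,w)$ has an obstruction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
By (O2), the indices $a,m,i,k,k'$ are distinct. By (O3), so are $b,m,i,k,k'$. Finally $|u(a)|<|u(b)|$, so an obstruction requires $n\ge6$. This proves (a). An obstruction also has $u(k')<0$, $u(m)\ge2$ and $w(m)\ge2$, which proves (b) and (c).
\end{proof}

\appendix
\section{Guiding examples, mostly for $n=3$}\label{sec:app}
We illustrate below the two halves of an obstruction, each of which already occurs in $D_3$. We write $P,Q,R$ for the signed posets on $I=\{1,2,3\}$.

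\subsection{A short relation lost in the hull}
Take $u=[3,1,2]$ and $w=[1,3,2]$. The index $3$ dominates $2$ for $u$, and it dominates $1$ for $w$. Hence $3>-3$ holds in $P$ and in $Q$. It does not hold in $R$, whose only relations are $a>-b$ for distinct $a,b\in\{1,2,3\}$. One calculates that
\[ e(P)=6 , \qquad e(Q)=4 , \qquad e(P\cap Q)=10 , \qquad e(R)=12 . \]
Corollary~\ref{cor:kernel} gives $20\le24$. The conjectured inequality \eqref{E:target} is the equality $24=24$, and it is covered by Theorem~\ref{thm:main2}.

\subsection{Two extended chains which meet twice}
Take $u=[-1,-3,2]$ and $w=[-1,3,-2]$. Up to (S1), the poset $P$ is generated by $3>\pm1$ and $3>2$, and $Q$ is generated by $2>\pm1$ and $3>-2$. Then $R=P\cap Q$ has no relations, and
\[ e(P)=e(Q)=10 , \qquad e(R)=48 . \]
The extended chains of $P$ are
\[ \{3,2\},\quad\{-2,-3\},\quad\{3,1,-3\},\quad\{3,-1,-3\},\quad\{3,1,-1,-3\} , \]
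and those of $Q$ are
\[ \{3,-2\},\quad\{2,-3\},\quad\{2,1,-2\},\quad\{2,-1,-2\},\quad\{2,1,-1,-2\} . \]
Each occurs twice. The last sets in the two lists share the letters $\pm1$, so the counting argument in the proof of Proposition~\ref{prop:step} does not give \eqref{E:target}. Here it is Corollary~\ref{cor:kernel} which yields $96\le100$.

\subsection{An obstruction}
The two phenomena occur together in $D_6$, for
\[ u=[-4,-6,5,3,1,2] , \qquad w=[4,6,-5,-1,3,2] . \]
This pair has the obstruction $(i,k,k',m,a,b)=(1,3,2,6,5,4)$. Theorem~\ref{thm:main2} says nothing about it, while Theorem~\ref{thm:main1} still applies.

\end{document}
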